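\documentclass[letterpaper,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Near-minimal photoionization of single color centers in 4H-SiC under resonant excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PL6 center in 4H-SiC ionizes unusually slowly under resonant light. Its reported ionization rates were measured with a single-frequency laser, which leaves open how much of the remaining ionization is unavoidable. In this work, we bound the ionization rate of a two-level defect at a given photon rate $R$ over all laser waveforms. For homogeneous broadening, we find the exact minimum. For a spectrally diffusing Lorentzian line of width $W$, we prove that without feedback the minimum is proportional to $WR^2$, up to explicit constants and for any correlation time of the noise. A constant-intensity laser with a diffusing phase attains this scaling, whereas the ionization rate under single-frequency excitation grows as $W^2$ when the diffusion is slow. For the linewidth and lifetime first reported for PL6, at half the saturated brightness, we predict an 11- to 22-fold reduction in ionization at an unchanged photon rate. This prediction assumes slow diffusion and a homogeneous linewidth within twice the lifetime limit. All results are analytical.
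\end{abstract}
\maketitle

\section*{Introduction}

Color centers in silicon carbide (SiC) combine coherent spins with spin-selective near-infrared transitions in an industrial semiconductor \cite{koehl,christle,anderson19}. Spin initialization, readout and spin-photon entanglement all rely on driving these transitions resonantly, often for many optical cycles.

However, a resonant laser can also ionize the defect, when a second photon is absorbed from the excited state \cite{robledo,anderson22}. He \emph{et al.}\ measured ionization rates per laser power of 6.5~MHz/W for PL6 and 17.2~MHz/W for the divacancy PL4, an advantage of 2.6 \cite{he24}. They attributed it to nearby stacking faults. PL6 has since been identified as an oxygen-vacancy complex \cite{chen,hu}. Its $E_x$ and $E_y$ lines have narrowed from 720--820~MHz to about 300~MHz, and its photostability has been linked to optical recovery of the bright charge state \cite{he26}. These lines are still about 30 times wider than the lifetime limit.

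Several techniques address such broad lines. Charge depletion narrows them \cite{anderson19}. Charge-resonance checks select moments at which the defect is on resonance \cite{robledo,stolpe}, although diffusion can outrun the check \cite{krumrein}. Pulse trains reshape the spectrum \cite{fotso,unter}. In other fields, pulsed and continuous illumination have been compared for the two-step bleaching of dyes \cite{eggeling}, and broadband lasers are used to avoid saturating Doppler-broadened sodium \cite{pique}. To our knowledge, the least ionization compatible with a given brightness, over all coherent waveforms, has not been determined.

In this work, we determine this limit exactly for homogeneous broadening, and up to a constant factor for spectral diffusion at brightness bounded away from saturation. We then give a drive that reaches the limit within that factor, with a guarantee that depends only on the lineshape, the homogeneous width and the lifetime. Its gain over the single-frequency excitation of Refs.~\cite{he24,he26} grows in proportion to the ratio of the diffusive and homogeneous widths. None of the results depends on the atomic structure of the defect.

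\section*{Results}
\subsection{The resonantly driven defect}

We describe a cycling transition $\ket{g}\leftrightarrow\ket{e}$ by its excited population $P$ and coherence $\sigma=\rho_{eg}$:
\begin{align}
\dot P&=-\gamma P+u,\qquad u=\mathrm{Im}(\Omega\sigma^*),\label{eq:P}\\
\dot\sigma&=-[h+i\Delta(t)]\sigma-\tfrac i2\Omega(1-2P).\label{eq:sigma}
\end{align}
Here $\gamma$ is the inverse lifetime, $h\ge\gamma/2$ is the homogeneous half-width, and $\Delta(t)$ is the fluctuating detuning. All widths are angular frequencies. The defect starts in $\ket g$. The complex Rabi frequency $\Omega(t)$ is any locally square-integrable waveform and may be random. Pulse trains, chirps, combs and echo sequences are therefore included.

The excited state ionizes at the rate $\kappa|\Omega|^2$, where $\kappa$ is a property of the defect. This is the two-photon mechanism of Ref.~\cite{anderson22}. In saturation it gives the linear power dependence seen in Ref.~\cite{he24}. The measured rates are below $2\times10^{-5}\gamma$, so we work to first order in $\kappa$. The photon rate and ionization rate are
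\begin{equation}
R=\gamma p,\qquad p=\langle P\rangle,\qquad \Gamma=\kappa\langle|\Omega|^2P\rangle .
\end{equation}
The brackets average over all randomness and over $0\le t\le T$, with $T\to\infty$ along any sequence for which the limits exist. We call $p$ the brightness. Saturation corresponds to $p=1/2$.

The lines in Ref.~\cite{he24} are fitted by Lorentzians. We say that the noise is \emph{Lorentzian} with half-width $b$ if
\begin{equation}
\E\exp\Big(-i\int_I\Delta\,dt\Big)=e^{-b|I|}\label{eq:lor}
\end{equation}
for every finite union $I$ of time intervals, of total length $|I|$. A static Cauchy-distributed detuning satisfies Eq.~\eqref{eq:lor}. So does a Cauchy detuning that is redrawn at arbitrary times independent of its values, and so does any sum of independent processes of this kind. The correlation time is thus unrestricted. The homogeneous and total full widths are
\begin{equation}
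W_h=2h,\qquad W=2(h+b),
\end{equation}
and $W$ is the width seen in a low-power photoluminescence excitation (PLE) scan.

\subsection{Exact limit for homogeneous broadening}

\textbf{Result 1.} \emph{For any $\Delta(t)$ and any waveform, even one chosen with full knowledge of $\Delta(t)$, a finite $\Gamma$ requires $p<1/2$ and}
\begin{equation}
\Gamma\ge\frac{\kappa W_hR^2}{\gamma-2R}.\label{eq:r1}
\end{equation}
\emph{Equality holds for a constant-amplitude drive that stays on resonance.}

All proofs are in Materials and Methods. If the line is entirely homogeneous, no pulse sequence improves on a continuous laser. Equation~\eqref{eq:r1} also limits the probe period that follows a perfect charge-resonance check. Any gain from shaping the waveform must therefore come from spectral diffusion.

\subsection{Limit under spectral diffusion}

We now suppose that the waveform carries no information about the detuning, so that Eq.~\eqref{eq:lor} holds conditionally on the waveform. The rate of spectral jumps may still depend on the applied intensity. A bound is not obvious here, because an echo can undo slow dephasing, and light applied while $P$ is small causes little ionization. Nevertheless, the full linewidth must be paid for.

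\textbf{Result 2.} \emph{For Lorentzian noise, every such waveform obeys}
\begin{equation}
\Gamma\ge\frac{\kappa WR^2}{24\gamma}.\label{eq:r2a}
\end{equation}
\emph{If $W_h\ge2\gamma$, then}
\begin{equation}
\Gamma\ge\frac{\kappa (W-2\gamma)R^2}{3\gamma},\label{eq:r2b}
\end{equation}
\emph{and the factor $3$ can be removed when $|\Omega|$ is constant. Suppose instead that $\Delta(t)$ is a static variable with density at most $f_{\max}$, plus arbitrary noise, with the static variable independent of that noise and of the waveform. Then the same statements hold with $W$ and $W-2\gamma$ replaced by $2/(\pi f_{\max})$.}

For PL6, the condition $W_h\ge2\gamma$ means a homogeneous linewidth of at least 21~MHz. The last part of Result~2 covers, for example, Gaussian lines. The bounds also hold for finite $T$. Under Eq.~\eqref{eq:r2b}, emitting a mean number $N$ of photons in a time $T$ causes on average at least $\kappa(W-2\gamma)N^2/(3\gamma T)$ ionization events.

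\subsection{Robust excitation with a phase-diffusing laser}

A drive with a guaranteed performance must cope with unknown noise dynamics, since a saturated response is not fixed by the linear lineshape. The next result removes this difficulty. Let $\phi(t)=\int_0^t\Delta\,dt'$, and define the lineshape $\mu$ of a stationary noise by $\E e^{-i\phi(t)}=\int e^{-i\omega t}\mu(d\omega)$.

\textbf{Result 3.} \emph{For any stationary noise and constant $\Omega>0$,}
\begin{equation}
p\ge\int\frac{\Omega^2h/2\gamma}{\omega^2+h^2+\Omega^2h/\gamma}\,\mu(d\omega),\label{eq:r3}
\end{equation}
\emph{with equality for static noise.}

The right-hand side is the familiar saturation curve of an inhomogeneous line \cite{portis,gerard}. The new statement is that static noise is the worst case among all noises with the same lineshape.

We now center the laser on the line and take $\Omega(t)=\Omega e^{i\vartheta(t)}$. Here $\vartheta$ is an independent Brownian phase with $\E e^{i\vartheta(t)}=e^{-D|t|}$, as can be approximated with a noise-driven phase modulator. Averaging over $\vartheta$ replaces $h$ by $H=h+D$ in Eq.~\eqref{eq:sigma} \cite{wodkiewicz}. The intensity is constant, so $\Gamma=\kappa\Omega^2p$. For a target brightness $0<p<1/2$, define $s>0$ and $F$ by
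\begin{equation}
p=\frac{s^2}{2(s+1)(s+2)},\qquad F=\Big(1+\frac s2\Big)\sqrt{1+s}.\label{eq:F}
\end{equation}

\textbf{Result 4.} \emph{For any stationary noise with a Lorentzian lineshape of half-width $b$, choose}
\begin{equation}
D=\max(H_*-h,0),\qquad H_*=\frac{bs}{2\sqrt{1+s}}.
\end{equation}
\emph{Then the brightness $p$ is reached with}
\begin{equation}
\Gamma\le F\,\frac{\kappa WR^2}{\gamma}.\label{eq:r4}
\end{equation}
\emph{If $H_*\ge h$, then $W$ can be replaced by $2b$.}

The factor $F$ increases with $p$. It behaves as $1+2\sqrt p$ for small $p$ and equals 5.94 at $p=1/4$. For stationary Lorentzian noise with $W_h\ge2\gamma$, Results 2 and 4 bracket the minimum over all waveforms without feedback:
\begin{equation}
\frac{W-2\gamma}{3}\le\frac{\gamma\,\Gamma_{\min}}{\kappa R^2}\le FW.\label{eq:main}
\end{equation}
For $W\gg\gamma$ and $p\ll1$, the phase-diffusing laser is thus within a factor of 3 of the best waveform. Among constant-intensity waveforms, it is asymptotically optimal in this limit.

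\subsection{Comparison between single-frequency and phase-diffusing excitation of PL6}

For static Lorentzian noise, a single-frequency laser excites the far parts of the line only by power broadening. At any laser frequency it requires
\begin{equation}
\Omega^2>\frac{\gamma b^2}{h}\Big(\frac{2p}{1-2p}\Big)^2.\label{eq:single}
\end{equation}
Its ionization rate is therefore quadratic in $b$, while Eq.~\eqref{eq:r4} is linear. At equal photon rates, and for $H_*\ge h$, the gain is
\begin{equation}
\frac{\Gamma_{\rm single}}{\Gamma_{\rm diffusing}}>\Big(\frac W{W_h}-1\Big)\frac{2p}{(1-2p)^2F}.\label{eq:gain}
\end{equation}
This ratio does not involve $\kappa$. The laser power falls by the same ratio, and so does the rate of any other process proportional to the intensity.

\begin{table}[b]
\caption{Lower bounds on the reduction of the ionization rate at equal brightness, from Eq.~\eqref{eq:gain}, rounded down. Linewidths and lifetimes are taken from the cited experiments. A static Lorentzian line and the listed $W_h$ are assumed.}
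\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
PL6 parameters & $W_h$ & $p=0.1$ & $p=0.25$ & $p=0.4$\\ \hline
721 MHz, 15.06 ns \cite{he24} & $\gamma$ & 8.9 & 22 & 49\\
 & $2\gamma$ & 4.4 & 11 & 24\\
300 MHz, 16.0 ns \cite{he26} & $\gamma$ & 3.8 & 9.8 & 21\\
 & $2\gamma$ & 1.8 & 4.7 & 10\\ \hline
$F$ & & 2.34 & 5.94 & 27.0
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates Eq.~\eqref{eq:gain} for the PL6 center of Ref.~\cite{he24}, where $W/\gamma=68.2$, and for the narrower lines of Ref.~\cite{he26}, where $W/\gamma\approx30$. At $p=1/4$, the first case calls for a laser linewidth of about 0.6~GHz and gives a reduction of 11 to 22. This gain concerns one and the same defect. It comes in addition to the material advantage of 2.6 over PL4.

The noise need not be strictly static. If the detuning is redrawn at a Poisson rate $\nu$, the single-frequency brightness exceeds its static value by at most $2\nu/\gamma$, and Result 4 is unaffected. For $1/\nu=10~\mu$s, this lowers the bounds at $p=1/4$ by about 5\%.

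\section*{Discussion and conclusion}

We have shown that the ionization rate of a spectrally diffusing defect can be made linear in its linewidth at fixed brightness, and that no waveform without feedback achieves a better scaling. For a homogeneous line, the minimum is exactly Eq.~\eqref{eq:r1}.

The gains in Table~\ref{tab} are predictions. The linewidths used there do not fix $W_h$ or the correlation time, and by Result 1 there is no gain if the whole line is homogeneous. Other SiC defects suggest that most of the width is diffusive. Charge depletion narrows divacancy lines to about 20~MHz \cite{anderson19}, and lines of about 35~MHz have been resolved inside a 2.4~GHz silicon-vacancy line \cite{stolpe}. A direct test is to repeat the fluorescence-decay measurement of Ref.~\cite{he24} at equal count rates, with and without phase modulation.

The scheme also has limitations. It does not narrow the emitted line, so it suits fluorescence readout and optical pumping. At $p=1/4$, its spectral wings excite far-detuned transitions about 2.5 times faster than the single-frequency drive does. Where charge-resonance checks are feasible, they can do better and approach Eq.~\eqref{eq:r1}. Our model omits shelving, spin flips and feedback on individual emission events. If the laser also restores the bright state \cite{he26}, $\Gamma$ counts interruptions of the emission. Finally, Eq.~\eqref{eq:main} leaves a gap of about $3F$, which is 18 at $p=1/4$ and grows toward saturation. We have not determined the exact constant.

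\section*{Materials and Methods}

\textbf{Proof of Result 1}:
Let $S=|\sigma|^2$. Equations~\eqref{eq:P} and \eqref{eq:sigma} give
\begin{equation*}
\dot S=-2hS+(1-2P)u,\qquad |u|\le|\Omega|\sqrt S,
\end{equation*}
neither of which contains $\Delta$. The time derivative of a bounded quantity has zero long-time average. Applying this to $\frac23P^{3/2}$ and to $S-P+P^2$ yields
\begin{equation*}
\langle u\sqrt P\rangle=\gamma\langle P^{3/2}\rangle,\qquad
2h\langle S\rangle=\gamma\langle P-2P^2\rangle .
\end{equation*}
By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation*}
\gamma^2p^3\le\langle u\sqrt P\rangle^2\le\langle|\Omega|^2P\rangle\langle S\rangle
\le\frac\Gamma\kappa\,\frac{\gamma p(1-2p)}{2h}.
\end{equation*}
This gives $p<1/2$ and Eq.~\eqref{eq:r1}. On resonance, the constant drive $\Omega^2=2\gamma hp/(1-2p)$ has steady state $P=p$ and attains equality.

\textbf{Noise-averaged survival amplitude}:
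Pure dephasing at a rate $h'$ is the average over an independent Brownian contribution to $\phi$ \cite{wodkiewicz}. This contribution preserves Eq.~\eqref{eq:lor} and adds $h'$ to $b$. Let $\phi$ be any such phase, with total half-width $b'$. Fix the waveform and a number $\beta\ge0$, and consider
\begin{equation*}
\dot c_g=-\tfrac i2\Omega^*e^{-i\phi}c_e,\qquad
\dot c_e=-\beta c_e-\tfrac i2\Omega e^{i\phi}c_g,
\end{equation*}
with $(c_g,c_e)=(1,0)$ at time $t_0$. Write
\begin{equation*}
\varepsilon(t_0)=1-|c_g(t)|^2,\qquad \mathcal E(t_0)=\int_{t_0}^t|\Omega|^2dt'.
\end{equation*}
We claim that, for $\beta+b'>0$,
\begin{equation}
\E\,\varepsilon(t_0)\le\frac{\mathcal E(t_0)}{2(\beta+b')}.\label{eq:lemma}
\end{equation}

The term of order $2k$ in the Dyson series of $c_g(t)$ is an integral over $t_0<t_1<\dots<t_{2k}<t$. Damping and noise enter it only through $\exp(-\beta|I|-i\int_Id\phi)$, where $I=\bigcup_j[t_{2j-1},t_{2j}]$. The term is bounded by $(\frac12\int|\Omega|)^{2k}/(2k)!$, so we may average term by term. By Eq.~\eqref{eq:lor}, $\E c_g=\bar c_g$, where $(\bar c_g,\bar c_e)$ solves the same equations with $\phi=0$ and damping $\beta+b'$. This is Lloyd's averaging over Cauchy disorder \cite{lloyd}.

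Put $L=1-|\bar c_g(t)|^2$. The loss of norm gives
\begin{equation*}
L=|\bar c_e(t)|^2+2(\beta+b')\int_{t_0}^t|\bar c_e|^2dt'.
\end{equation*}
The equation for $\bar c_g$, with $|\bar c_g|\le1$, gives $L\le\int|\Omega||\bar c_e|\,dt'$. Hence
\begin{equation*}
L^2\le\mathcal E\int_{t_0}^t|\bar c_e|^2dt'\le\frac{\mathcal E L}{2(\beta+b')}.
\end{equation*}
Since $\E|c_g|^2\ge|\E c_g|^2$, we have $\E\varepsilon\le L$, which proves Eq.~\eqref{eq:lemma}.

For a static detuning $\Delta_0$, absorb all other noise into the phase of $\Omega$. Equation~\eqref{eq:lemma} for a Cauchy law of half-width $b'$ implies
\begin{equation*}
\int\varepsilon\,\frac{b'^2}{\Delta_0^2+b'^2}\,d\Delta_0\le\frac\pi2\mathcal E .
\end{equation*}
Monotone convergence as $b'\to\infty$ gives $\int\varepsilon\,d\Delta_0\le\pi\mathcal E/2$. This is a weak form of the trace formula used in minimum-energy pulse design \cite{epstein}. A density bounded by $f_{\max}$ therefore gives
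\begin{equation}
\E\varepsilon\le\tfrac\pi2f_{\max}\,\mathcal E .\label{eq:static}
\end{equation}

\textbf{Proof of Result 2}:
Fix the waveform. Let $m(t)=\E P(t)$ and $y=\sqrt m$, and write $\tau=t-t_0$.

\emph{Step 1: growth of the population for $h\ge\gamma$.} We split the damping into a reset to $\ket g$ at rate $\gamma$ and pure dephasing at rate $h-\gamma$, and absorb the latter into $\phi$. Then $2b'=W-2\gamma\equiv w$. We may assume $w>0$. For each realization of $\phi$, let $U$ be the unitary evolution from $t_0$ to $t$. Conditioning on the last reset gives
\begin{equation*}
P(t)=e^{-\gamma\tau}\bra{e}U\rho(t_0)U^\dagger\ket{e}
+\int_{t_0}^t\gamma e^{-\gamma(t-t')}\varepsilon(t')\,dt',
\end{equation*}
where $\varepsilon$ is taken at $\beta=0$, so that $|U_{eg}|^2=\varepsilon(t_0)$. By positivity of $\rho$, the matrix element is at most $[\sqrt{P(t_0)}+\sqrt{\varepsilon(t_0)}]^2$. Minkowski's inequality, which needs no independence, and Eq.~\eqref{eq:lemma} give
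\begin{align*}
m(t)\le{}& e^{-\gamma\tau}\Big[y(t_0)+\sqrt{\mathcal E(t_0)/w}\Big]^2\\
&+\frac1w\int_{t_0}^t\gamma e^{-\gamma(t-t')}\mathcal E(t')\,dt'.
\end{align*}
Define
\begin{equation*}
q(t_0)=\frac1w\int_{t_0}^te^{-\gamma(t-t')}|\Omega|^2dt',\qquad\theta^2=e^{-\gamma\tau}.
\end{equation*}
Integration by parts turns the last term of the bound on $m(t)$ into $q-\theta^2\mathcal E/w$. Since $\theta^2\mathcal E/w\le q$, we obtain
\begin{equation}
y(t)\le\theta\,y(t_0)+\sqrt{q(t_0)}\qquad(0\le t_0\le t).\label{eq:growth}
\end{equation}

\emph{Step 2: growth of the population for any $h$.} We keep spontaneous decay and absorb the dephasing $h-\gamma/2$ into $\phi$. For each realization, $P(t)=\mathrm{Tr}[M\rho(t_0)]$ with $0\le M\le1$, where $M$ is the projector on $\ket e$ in the Heisenberg picture.

Starting from $\ket g$, the defect ends in $\ket g$ without emitting with probability $|c_g|^2$, taken at $\beta=\gamma/2$. Hence $M_{gg}\le\varepsilon$, and Eq.~\eqref{eq:lemma} gives $\E M_{gg}\le\mathcal E/W$. The distance between two Bloch vectors contracts at a rate of at least $\gamma/2$, so $M_{ee}\le M_{gg}+e^{-\gamma\tau/2}$. With $P_0=P(t_0)$, positivity of $M$ and $\rho$ gives
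\begin{align*}
\sqrt{P(t)}&\le\sqrt{M_{gg}(1-P_0)}+\sqrt{M_{ee}P_0}\\
&\le\sqrt{2M_{gg}}+e^{-\gamma\tau/4}\sqrt{P_0}.
\end{align*}
By Minkowski's inequality, Eq.~\eqref{eq:growth} holds again, now with $\theta^2=e^{-\gamma\tau/2}$ and $q=2\mathcal E/W$.

\emph{Step 3: from growth to ionization.} Fix $t$. As $t_0$ decreases from $t$ to $0$, $q(t_0)$ rises from zero and is absolutely continuous. It reaches at least $m(t)$, by Eq.~\eqref{eq:growth} with $y(0)=0$. Wherever $q\le m(t)$, Eq.~\eqref{eq:growth} gives $\theta^2m(t_0)\ge[y(t)-\sqrt q]^2$. Therefore
\begin{equation*}
\int_0^t\theta^2m(t_0)\Big|\frac{dq}{dt_0}\Big|dt_0
\ge\int_0^{m(t)}[y(t)-\sqrt q]^2dq=\frac{m(t)^2}6 .
\end{equation*}
The weight $\theta^2|dq/dt_0|$ equals $e^{-2\gamma\tau}|\Omega(t_0)|^2/w$ in Step 1 and $2e^{-\gamma\tau/2}|\Omega(t_0)|^2/W$ in Step 2. Integrating over $0\le t\le T$ and exchanging the integrals gives
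\begin{equation*}
\int_0^Tm^2dt\le C\int_0^T|\Omega|^2m\,dt,
\end{equation*}
with $C=3/(\gamma w)$ and $C=24/(\gamma W)$, respectively. Averaging over the waveform and using $\langle m^2\rangle\ge p^2$ proves Eqs.~\eqref{eq:r2a} and \eqref{eq:r2b}.

For constant $|\Omega|$, Step 1 with $t_0=0$ gives $m\le|\Omega|^2/(\gamma w)$. Hence $\Gamma=\kappa|\Omega|^2p\ge\kappa\gamma wp^2$. Using Eq.~\eqref{eq:static} in place of Eq.~\eqref{eq:lemma} throughout proves the last part of Result 2.

\textbf{Proof of Result 3}:
The Bloch equations are contracting, so $z=1-2P$ converges to a stationary functional of the past noise. Consider the Hilbert space of square-integrable functionals of the noise, with $\braket{f|f'}=\E(f^*f')$. Each $f$ defines a stationary process $f(t)$ by time translation. The maps
\begin{equation*}
(V_\tau f)(t)=e^{-i[\phi(t)-\phi(t-\tau)]}f(t-\tau)
\end{equation*}
form a strongly continuous unitary group, $V_\tau=e^{-iK\tau}$. The spectral measure of $K$ in the constant vector $1$ is $\mu$. Integrating Eq.~\eqref{eq:sigma} gives $\sigma=-\frac i2\Omega(h+iK)^{-1}z$, so Eq.~\eqref{eq:P} becomes
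\begin{equation*}
\dot z=\gamma(1-z)-\Omega^2\,\mathrm{Re}\big[(h+iK)^{-1}z\big].
\end{equation*}
We multiply by $z$ and average. Stationarity gives $\E(z\dot z)=0$, and hence
\begin{equation*}
\braket{1|z}=\braket{z|B|z},\qquad B=1+\frac{\Omega^2h/\gamma}{h^2+K^2}.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\braket{1|z}^2\le\braket{1|B^{-1}|1}\braket{z|B|z}.
\end{equation*}
Thus $1-2p\le\int B(\omega)^{-1}\mu(d\omega)$, which is Eq.~\eqref{eq:r3}. For static noise, $z=1/B(\Delta)$ and equality holds.

\textbf{Proof of Result 4}:
We apply Result 3 with $H$ in place of $h$ and set $x=\Omega^2/(\gamma H)$. For a Lorentzian lineshape,
\begin{equation*}
\int\frac{\mu(d\omega)}{\omega^2+G^2}=\frac1{G(G+b)}.
\end{equation*}
Taking $G=H\sqrt{1+x}$ shows that the brightness is at least
\begin{equation*}
\frac{x/2}{1+x+(b/H)\sqrt{1+x}}.
\end{equation*}
With $n=(1-2p)/(2p)$, this expression equals $p$ exactly when
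\begin{equation}
nx-1=(b/H)\sqrt{1+x}.\label{eq:target}
\end{equation}
Equation~\eqref{eq:F} is equivalent to $n=(3s+2)/s^2$, so $ns-1=2(1+s)/s$.

If $H_*\ge h$, then $H=H_*$ and $x=s$ solve Eq.~\eqref{eq:target}. The required intensity is
\begin{equation*}
\Omega^2=\gamma H_*s=2b\gamma pF .
\end{equation*}
If $H_*<h$, then $H=h$. The left side of Eq.~\eqref{eq:target} vanishes at $x=1/n$ and exceeds the right side at $x=s$. There is therefore a solution $x<s$, for which
\begin{equation*}
\Omega^2=\frac\gamma n\big(h+b\sqrt{1+x}\big)\le\gamma Wp\,\frac{\sqrt{1+s}}{1-2p}\le\gamma WpF .
\end{equation*}
The last step uses
\begin{equation*}
\frac1{1-2p}=\frac{(s+1)(s+2)}{3s+2}\le1+\frac s2 .
\end{equation*}
If the actual brightness exceeds $p$, we lower $\Omega$ continuously until it equals $p$. Then $\Gamma=\kappa\Omega^2p$ gives Eq.~\eqref{eq:r4}.

\textbf{Single-frequency excitation}:
For static Lorentzian noise, the brightness is a Lorentzian function of the laser frequency and is largest at line center. There Eq.~\eqref{eq:target} is exact with $H=h$. It implies $nx>(b/h)\sqrt x$, which is Eq.~\eqref{eq:single}. Dividing by $2b\gamma pF$ gives Eq.~\eqref{eq:gain}.

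The excitation rate of a far-detuned transition is proportional to $\Omega^2H$. For $b\gg h$, the ratio of this quantity for the two drives is $n^2s^3/[4(1+s)]$, which is 2.48 at $p=1/4$.

For a detuning redrawn at rate $\nu$, let $a$ be the time since the last jump. By contraction of the Bloch equations, $P$ differs from the steady state at the current detuning by at most $e^{-\gamma a/2}$. The age $a$ is exponentially distributed, so the mean difference is at most $\nu/(\nu+\gamma/2)\le2\nu/\gamma$.

\section*{Data and materials availability}
No experiments or simulations were performed. All numerical values are quoted from the cited works or evaluated from the formulas above.

\end{document}
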